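# Approximation Schemes for Maximum Minimal Vertex Cover Parameterized by Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zehavi showed that Maximum Minimal Vertex Cover with weights in $[1,M]$ can be approximated within ratios below $(M+1)/(2M+1)\le 2/3$ in time $O^*(c^{vc})$, where $1.442<c<2$. We remove both the limit on the ratio and the dependence on the weights. Every ratio $\alpha<1$ is achievable with some $c<2$, deterministically and in polynomial space. Ratio $2/3$ takes time $O^*(1.25284^{vc})$.

Using the recently announced subexponential algorithms for 3-SAT as a black box, we go further. For bounded weights, every ratio $\alpha<1$ is achievable in time $O^*(2^{o(vc)})$. For arbitrary weights, ratio $1/2$ is achievable in this time, and no larger ratio is unless the Parameterized Inapproximability Hypothesis fails.

## 1. Introduction

In Weighted Maximum Minimal Vertex Cover (WMMVC), the input is a graph $G=(V,E)$ with nonnegative rational vertex weights $w$. The goal is an inclusion-minimal vertex cover of maximum weight, and this weight is denoted $\mathrm{opt}$. An *$\alpha$-approximation* is a minimal vertex cover of weight at least $\alpha\cdot\mathrm{opt}$. The case of unit weights is MMVC.

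Let $vc$ and $vc_w$ be the minimum size and the minimum weight of a vertex cover. Let $L$ be the input length and $H$ the binary entropy function. The notation $O^*$ hides factors polynomial in $L$. All algorithms are deterministic, and numerical parameters are rational.

An algorithm is *subexponential in $k$* if it takes an extra input $\delta>0$ and runs in time $h(\delta)2^{\delta k}L^{O(1)}$. Here $h$ is computable and the exponent of $L$ does not depend on $\delta$. Dovetailing the runs for $\delta=1,\frac12,\frac13,\dots$ gives time $O^*(2^{o(k)})$.

### Previous results

WMMVC can be solved exactly in time $O^*(2^{vc})$. The best approximation result we know for this parameter is Zehavi's main theorem [1].

> Let the weights lie in $[1,M]$, let $\alpha<\frac{M+1}{2M+1}$, and put $x=1-\frac{1-\alpha}{M(2\alpha-1)+1-\alpha}$. If $2^{H(x)}\ge 3^{1/3}$, an $\alpha$-approximation can be found in time $O^*(2^{H(x)vc})$ and polynomial space.

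The ratio is always below $2/3$, and its upper limit tends to $1/2$ as $M$ grows. The base of the running time is at least $3^{1/3}>1.442$ and tends to $2$ as $\alpha$ approaches that limit. (We quote the arXiv version. Of the journal version we could consult only the abstract.)

Other work on the problem gives approximation trade-offs in terms of the solution size [2] or the number of vertices [3], and studies kernels [4]. Both of those parameters can be arbitrarily larger than $vc$.

In October 2026, OpenAI [5] and Anthropic [6] announced refutations of the Exponential Time Hypothesis. We use the following statement of their result, taken from [7]. We have not checked its proofs.

> **Theorem S.** Satisfiability of a 3-CNF formula with $N$ variables can be decided deterministically in time $O^*(2^{O(N\log\log N/\sqrt{\log N})})$.

This gives subexponential algorithms for many problems [8, 9], but not for exact MMVC parameterized by $vc$, unless FPT = W[1]. Indeed, CNF-SAT on $N$ variables reduces to Hitting Set on $2N$ elements, and hence to MMVC with $vc\le 4N$ [1, Lemma 2]. CNF-SAT with unbounded clause width is not subexponential in $N$ unless FPT = W[1] [10, 11].

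### New results

Define
$$\lambda(p)=p(1-p)^{(1-p)/p}\quad(0<p<1),\qquad \lambda(0)=0,$$
$$\beta(\alpha)=1+\lambda(2-1/\alpha)\qquad(1/2\le\alpha<1).$$
Then $\beta(1/2)=1$, $\beta(2/3)=5/4$, and $\beta(\alpha)<2$ for every $\alpha<1$.

Our first theorem does not use Theorem S.

**Theorem 1.** *Let $2/3\le\alpha<1$ and $c>\beta(\alpha)$. For arbitrary weights, an $\alpha$-approximation for WMMVC can be found in time $O^*(\max\{1.25284,c\}^{vc})$ and polynomial space. If a vertex cover of size $k$ is supplied, the time is $O^*(c^k)$.*

The single case $\alpha=2/3$ has both a better ratio and a better running time than every case of Zehavi's theorem. The constant $1.25284$ is only the cost of finding a minimum vertex cover [12].

**Theorem 2** (using Theorem S).

- *(a) Fix $\varepsilon>0$. If all weights are at least $1$, a $(1-\varepsilon)$-approximation can be found in time subexponential in $vc_w$. In particular, the time is $O^*(2^{o(vc)})$ for MMVC, and for weights in $[1,M]$ with $M$ fixed.*
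- *(b) For arbitrary weights, $1/2\le\alpha<1$ and $c>\beta(\alpha)$, an $\alpha$-approximation can be found in time $O^*(c^{vc})$. A $1/2$-approximation can be found in time subexponential in $vc$.*

By the reduction above, $\varepsilon$ cannot be $0$ in (a) unless FPT = W[1]. The threshold $1/2$ in (b) is also sharp, under the Parameterized Inapproximability Hypothesis (PIH) stated in Section 6.

**Theorem 3.** *Assume PIH. For every $\alpha>1/2$, no $\alpha$-approximation algorithm for WMMVC is subexponential in $vc$, even on bipartite graphs with weights at least $1$.*

The table gives the bases of the running times, rounded up. The column $2^\alpha$ is a baseline obtained by adapting the splitting method of [3], as explained in Section 2.

| $\alpha$ | [1], unit weights | $2^\alpha$ | Thm 1, any weights | Thm 2(b), any weights | Thm 2(a), bounded weights |
|---|---|---|---|---|---|
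| 0.55 | 1.607 | 1.465 | 1.253 | 1.074 | $1+o(1)$ |
| 0.60 | 1.890 | 1.516 | 1.253 | 1.149 | $1+o(1)$ |
| 0.65 | 1.995 | 1.570 | 1.253 | 1.225 | $1+o(1)$ |
| 2/3 | not reached | 1.588 | 1.253 | 1.251 | $1+o(1)$ |
| 0.75 | not reached | 1.682 | 1.385 | 1.385 | $1+o(1)$ |
| 0.90 | not reached | 1.867 | 1.676 | 1.676 | $1+o(1)$ |
| 0.99 | not reached | 1.987 | 1.945 | 1.945 | $1+o(1)$ |

**Sources of ideas.** Balancing two kinds of candidate solution, and the quantity $2-1/\alpha$, appear in [1]. Covering families with base $1+\lambda(p)$ are the maximization analogue of the approximate brute force of Esmer, Kulik, Marx, Neuen and Sharma [13]. Trading accuracy for speed inside a branching algorithm is studied in [14]. We also use the cycle lemma [15], high-degree branching [16], derandomized sampling [17], and the logarithmic encoding of [10].

## 2. Preliminaries

For $S\subseteq V$ write $N(S)=\bigcup_{v\in S}N(v)$ and $f(S)=w(N(S))$. The function $f$ is monotone and subadditive.

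Minimal vertex covers are exactly the complements of maximal independent sets, and the complement of a maximal independent set $I$ is $N(I)$. Every independent set extends greedily to a maximal one. Hence, as is well known [2, 4],
$$\mathrm{opt}=\max\{f(I): I\text{ independent}\},$$
and it suffices to find an independent set $I$ with $f(I)\ge\alpha\cdot\mathrm{opt}$.

Let $U$ be a vertex cover and $R=V\setminus U$. For an independent set $Y\subseteq U$, the set
$$\widehat Y=Y\cup(R\setminus N(Y))$$
is independent.

For the analysis, fix an optimal independent set $I^*$ and put
$$X=I^*\cap U,\qquad Z=I^*\cap R,\qquad b=f(X),\qquad a=w(N(Z)\setminus N(X)).$$
Thus $\mathrm{opt}=a+b$. Assign each vertex of $N(X)$ to one of its neighbours in $X$, and let $\omega(x)$ be the total weight assigned to $x\in X$. Then $\omega(X)=b$, and
$$f(\widehat Y)\ge\omega(Y\cap X)\qquad\text{for every independent }Y\subseteq U, \tag{1}$$
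$$f(\widehat Y)\ge a+\omega(Y)\qquad\text{for every }Y\subseteq X. \tag{2}$$
Inequality (1) is immediate. For (2), note that $Y\subseteq X$ implies $Z\subseteq\widehat Y$. So $N(\widehat Y)$ contains the disjoint sets $N(Z)\setminus N(X)$ and $N(Y)$.

The baseline in the table follows from (2). Place $U$ on a circle and try all independent subsets of every arc of $\lceil\alpha|U|\rceil$ vertices. Some arc carries an $\alpha$-fraction of $\omega$.

## 3. Covering families for unknown weights

Call a family $\mathcal F\subseteq 2^{[g]}$ *$p$-retaining* if, for every $P\subseteq[g]$ and every $\nu:P\to\mathbb R_{\ge0}$, some $Y\in\mathcal F$ satisfies $Y\subseteq P$ and $\nu(Y)\ge p\,\nu(P)$.

Call $\mathcal C\subseteq\{0,1\}^g$ *$p$-agreeing* if, for every $x\in\{0,1\}^g$ and every $\nu:[g]\to\mathbb R_{\ge0}$, some $y\in\mathcal C$ agrees with $x$ on coordinates of total weight at least $p\,\nu([g])$.

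**Lemma 4.** *Fix $0<p<1$ and $z>0$. For every $g\ge1$ one can compute*

- *(a) a $p$-retaining family $\mathcal F$ with $\sum_{Y\in\mathcal F}z^{|Y|}=O_p\big(g^4(1+z\lambda(p))^g\big)$;*
- *(b) a $p$-agreeing family $\mathcal C$ with $|\mathcal C|=O_p\big(g^4\,2^{(1-H(p))g}\big)$.*

*Proof.* Call $y\in\{0,1\}^s$ *heavy* if $\sum_{i\le j}(y_i-p)\ge0$ for all $j$. If $y$ is heavy and $\nu_1\ge\dots\ge\nu_s\ge\nu_{s+1}=0$, then
$$\sum_i(y_i-p)\nu_i=\sum_j(\nu_j-\nu_{j+1})\sum_{i\le j}(y_i-p)\ge0. \tag{3}$$

Every string with $t=\lceil ps\rceil$ ones has a heavy cyclic shift: start just after a position where the prefix sum of $y_i-p$ is smallest. By Stirling's formula, the number of heavy strings with exactly $t$ ones is therefore at least
$$\frac1s\binom st\ge\frac{\kappa\,2^{H(p)s}}{s^2}$$
for some $\kappa=\kappa(p)>0$. Write $\lambda=\lambda(p)$. Since $\lambda^p=2^{-H(p)}$, we have $\lambda^t\ge\lambda\,2^{-H(p)s}$. Put $K=\max\{1,3/(\kappa\lambda)\}$.

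(a) Include each $Y\subseteq[g]$ in $\mathcal F$ independently, with probability $\min\{1,Kg^4\lambda^{|Y|}\}$. The empty set is always included.

Fix a nonempty sequence of distinct elements of $[g]$. The probability that $\mathcal F$ contains no subset of the sequence with a heavy indicator string is at most $\exp(-K\kappa\lambda g^2)\le e^{-3g^2}$. There are at most $(g+1)^g\le e^{2g^2}$ sequences. So with probability greater than $1/2$, every sequence has such a subset in $\mathcal F$. In that case $\mathcal F$ is $p$-retaining: order $P$ by decreasing weight and apply (3).

By Markov's inequality, $\sum_{Y\in\mathcal F}z^{|Y|}\le2Kg^4(1+z\lambda)^g$ with probability at least $1/2$. Hence some family has both properties.

(b) Include each string independently with probability $\min\{1,Kg^42^{-H(p)g}\}$. Fix $x$ and an ordering of the coordinates. The probability that no included string has a heavy pattern of agreements with $x$ is at most $e^{-3g^2}$. There are $2^gg!\le e^{2g^2}$ choices of $x$ and the ordering. Conclude as in (a).

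The conditions on sequences and orderings are finite, so exhaustive search finds a cheapest family satisfying them. ∎

We use these families with $g$ constant. For a larger ground set, split it into groups of size $g$, padding the last group with dummy elements, and choose one family member for each group. Summing over the groups shows that this *product family* is again $p$-retaining, or $p$-agreeing. It can be enumerated in polynomial space.

## 4. Proof of Theorem 1

Put
$$p=2-1/\alpha\ge\tfrac12,\qquad \beta=1+\lambda(p),\qquad q=0.93,\qquad r=1-q(1-p).$$
Since $1-\alpha=\alpha(1-p)$, we have
$$\alpha p+(1-\alpha)=\alpha,\qquad \alpha r+(1-\alpha)q=\alpha. \tag{4}$$

**Lemma 5.** *The following inequalities hold:*

- *(i) $1+\lambda(\alpha)\beta^{-2}\le\beta$;*
- *(ii) $1+2\lambda(r)\le\beta^2$;*
- *(iii) $2^{1-H(q)}\le\beta^2$.*

*Proof.* Let $\psi=\ln\lambda$. Then $\psi'(u)=-\ln(1-u)/u^2>0$. So $\lambda(p)\ge\lambda(1/2)=1/4$ and $\beta^2\ge25/16$.

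(i) We have $\alpha=1/(2-p)$, $d\alpha/dp=\alpha^2$ and $1-\alpha=(1-p)/(2-p)$. Thus
$$\frac d{dp}\big(\psi(p)-\psi(\alpha)\big)=-\ln(1-p)\Big(\frac1{p^2}-1\Big)-\ln(2-p)\ge\frac{1-p^2}{p}-(1-p)\ge0.$$
It follows that
$$\frac{\lambda(\alpha)}{\lambda(p)}\le\frac{\lambda(2/3)}{\lambda(1/2)}=\frac8{3\sqrt3}<\frac{25}{16}\le\beta^2,$$
which gives (i).

(ii) We have $r-p=\frac7{93}(1-r)$, and $\psi'(u)\le4\ln\frac1{1-r}$ on $[p,r]$. Hence
$$\psi(r)-\psi(p)\le\frac{28}{93}(1-r)\ln\frac1{1-r}\le\frac{28}{93e}<\frac19<\ln\frac98.$$
So $2\lambda(r)\le\frac94\lambda(p)\le2\lambda(p)+\lambda(p)^2$.

(iii) Directly, $2^{1-H(q)}=2\cdot0.93^{0.93}\cdot0.07^{0.07}<1.553<25/16$. ∎

Since $c>\beta$, Lemmas 4 and 5 give a constant $g$ and four families on $g$ coordinates:

- a $p$-retaining family $\mathcal F_1$ with $|\mathcal F_1|\le c^g$;
- an $r$-retaining family $\mathcal F_2$ with $\sum_{Y\in\mathcal F_2}2^{|Y|}\le c^{2g}$;
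- an $\alpha$-retaining family $\mathcal F_3$ with $\sum_{Y\in\mathcal F_3}c^{-g-2|Y|}\le1$;
- a $q$-agreeing family $\mathcal C$ with $|\mathcal C|\le c^{2g}$.

The first three use $z=1$, $z=2$ and $z=c^{-2}$, respectively.

### The algorithm

Let $U$ be a vertex cover of size $k$. A state is a pair $(S,W)$ of disjoint subsets of $U$, where $S$ is independent and has no neighbour in $W$. Start from $(\emptyset,U)$.

In each state, greedily compute a maximal collection of vertex-disjoint three-vertex paths in $G[W]$. The paths need not be induced.

**Branching.** Suppose there are at least $g$ paths. Let $T$ consist of the middle vertices of $g$ of them, and identify $T$ with $[g]$. For every independent $Y\in\mathcal F_3$, recurse on
$$\big(S\cup Y,\ W\setminus(T\cup N(Y))\big).$$

**Finishing.** Otherwise let $T$ consist of all vertices of the paths, so $|T|<3g$. For every independent $Y\subseteq T$, put $S'=S\cup Y$ and $W'=W\setminus(T\cup N(Y))$. By maximality, $G[W']$ consists of disjoint edges and isolated vertices. Enumerate two lists of independent subsets of $W'$.

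- *List A.* Choose isolated vertices using the product of $\mathcal F_1$. Choose edges using the product of $\mathcal F_2$, and take one endpoint of each chosen edge in all possible ways.
- *List B.* Take all isolated vertices. Choose one endpoint of every edge using the product of $\mathcal C$.

For each set $Y'$ in either list, evaluate $f$ on $\widehat{S'\cup Y'}$. Return the best set found anywhere in the search.

### Running time

A branch removes from $W$ the $g$ middle vertices, and also both ends of each path whose middle vertex is in $Y$. So $|W|$ drops by at least $g+2|Y|$. By the choice of $\mathcal F_3$, the sum of $c^{|W|}$ over the children of a node is at most its value at that node.

The depth is at most $k$. A finishing node evaluates at most $2^{3g}\cdot2c^{|W|+3g}=O(c^{|W|})$ sets. The total time is therefore $O^*(c^k)$, and depth-first search uses polynomial space.

### Approximation ratio

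We follow a path in the search tree along which
$$S\subseteq X\qquad\text{and}\qquad\omega(S)\ge\alpha\,\omega(X\setminus W).$$
This holds at the root. At a branching node, choose $Y\in\mathcal F_3$ with $Y\subseteq X\cap T$ and $\omega(Y)\ge\alpha\,\omega(X\cap T)$. The set $Y$ is independent and $N(Y)\cap X=\emptyset$, so the invariant is preserved. At the finishing node, choose $Y=X\cap T$, which also preserves it.

Write $b=b_0+b_1+b_2$. Here $b_0=\omega(X\setminus W')$, while $b_1$ and $b_2$ are the $\omega$-weights of the vertices of $X$ that are isolated and non-isolated in $G[W']$. We have $\omega(S')\ge\alpha b_0$. Each edge of $G[W']$ has at most one endpoint in $X$. Give the edge the $\omega$-weight of that endpoint, or weight $0$ if there is none.

Apply the retaining property to the isolated vertices in $X$ and to the edges meeting $X$. It shows that List A contains a subset of $X$ of $\omega$-weight at least $pb_1+rb_2$. By (2), the algorithm finds a value of at least
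$$v_A=a+\alpha b_0+pb_1+rb_2.$$

Apply the agreeing property to a choice of endpoints that includes all endpoints in $X$. It shows that List B contains a set whose intersection with $X$ has $\omega$-weight at least $b_1+qb_2$. By (1), the algorithm finds a value of at least
$$v_B=\alpha b_0+b_1+qb_2.$$

By (4),
$$\max\{v_A,v_B\}\ge\alpha v_A+(1-\alpha)v_B=\alpha(a+b_0+b_1+b_2)=\alpha\cdot\mathrm{opt}.$$

If no cover is supplied, compute a minimum one deterministically in time $O^*(1.25284^{vc})$ and polynomial space [12]. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use Theorem S only through the following consequence. For a Boolean circuit of fan-in two and size $s$, one can decide satisfiability and find a satisfying input in time $2^{o(s)}$. To see this, introduce one variable per gate and fix the inputs one at a time.

The difficulty is that $G$ may have exponentially many vertices in $vc$, of unbounded degree. We compress the objective, approximately, into circuits of linear size.

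### Two standard tools

Given $0<\delta<1$, let $D=D(\delta)\ge2$ be an integer with $H(1/D)\le\delta$. Consider a binary search tree in which every root-to-leaf path has at most $m$ steps, of which at most $m/D$ are "include" steps. Its number of leaves is at most
$$\sum_{i\le m/D}\binom mi\le2^{\delta m}. \tag{5}$$

**Lemma 6** (cf. [16]). *Given a graph on at most $m$ vertices, one can list at most $2^{\delta m}$ vertex sets in time $O^*(2^{\delta m})$, such that each induces maximum degree at most $D$ and every independent set is contained in one of them.*

*Proof.* Start with $S=\emptyset$ and with $W$ equal to the vertex set. While some $u\in W$ has more than $D$ neighbours in $W$, branch. Either delete $u$ from $W$, or include it, which means moving it to $S$ and deleting its neighbours from $W$. At a leaf, output $S\cup W$.

Vertices of $S$ are isolated in the output set, so the degree bound holds. Every independent set survives along the branches that agree with it. Each inclusion removes more than $D$ vertices, so (5) applies. ∎

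If $G[C]$ has maximum degree at most $D$, then $C$ is a union of $D+1$ independent sets. Hence
$$f(C)\le(D+1)\max\{f(I):I\subseteq C\text{ independent}\}. \tag{6}$$

**Lemma 7** (cf. [17]). *Let $\pi$ be a rational probability distribution on a finite set, let $A_1,\dots,A_J$ be subsets, and let $0<\eta\le1$. For any integer $s\ge4\ln(2J)/\eta^2$, one can find elements $v_1,\dots,v_s$ with*
$$\Big|\tfrac1s\,|\{i:v_i\in A_j\}|-\pi(A_j)\Big|\le\eta\qquad\text{for all }j,$$
*in time polynomial in $s$ and the size of the input.*

*Proof.* Consider the $2J$ functions $\xi=\pm(\mathbf 1_{A_j}-\pi(A_j))$. Each has mean $0$ and absolute value at most $1$. Appending a $\pi$-random element preserves the potential $\sum_\xi\prod_i(1+\eta\,\xi(v_i)/2)$ in expectation. So we can choose each element in turn without increasing the potential.

At the end, every product is at most $2J$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, every $\xi$ satisfies
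$$\frac1s\sum_i\xi(v_i)\le\frac\eta2+\frac{2\ln(2J)}{\eta s}\le\eta.\qquad∎$$

### Optimizing over a small candidate set

**Lemma 8** (using Theorem S). *Fix $0<\varepsilon<1$. Let $(G,w)$ have arbitrary weights, let $A\subseteq V$ with $|A|\le m$, and put*
$$\mu=\max\{f(I):I\subseteq A\text{ independent}\}.$$
*An independent set $I\subseteq A$ with $f(I)\ge(1-\varepsilon)\mu$ can be found in time subexponential in $m$.*

*Proof.* Fix $\delta$, and put $D=D(\delta)$ and $\eta=\varepsilon/(3(D+1))$. Let $I_0$ attain $\mu$. The algorithm explores all the branches below and returns the best set it finds.

*Step 1: bound the degree among candidates.* Apply Lemma 6 to $G[A]$ and process each listed set $C$. One of them contains $I_0$. Put $\Phi=f(C)$. By (6), $3\eta\Phi\le\varepsilon\mu$, so an additive error of $3\eta\Phi$ is acceptable.

*Step 2: bound the width of the objective.* Start from $(S,W)=(\emptyset,C)$. While some $u\in W$ satisfies
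$$w(N(u)\setminus N(S))>D\Phi/m,$$
branch on deleting or including $u$, as in Lemma 6. Each inclusion increases $f(S)$ by more than $D\Phi/m$, and $f(S)\le\Phi$. By (5) there are at most $2^{\delta m}$ leaves. If $I_0\subseteq C$, some leaf has $S\subseteq I_0\subseteq S\cup W$.

At a leaf, put $P=N(W)\setminus N(S)$, and put $T_v=N(v)\cap W$ for $v\in P$. Say that $Y\subseteq W$ *hits* $v$ if $Y\cap T_v\ne\emptyset$. Then
$$f(S\cup Y)=f(S)+w(\{v\in P:Y\text{ hits }v\}).$$
Since the branching has stopped,
$$\sum_{v\in P}w(v)|T_v|=\sum_{u\in W}w(N(u)\setminus N(S))\le D\Phi.$$
Let $d=\lceil D/\eta\rceil$. The vertices with $|T_v|>d$ have total weight at most $\eta\Phi$. Remove them from $P$, together with all vertices of weight $0$.

*Step 3: keep only $O(m)$ terms.* Partition $W$ into $B=\lceil d/\delta\rceil$ blocks, each of size at most $\lceil m/B\rceil$. The *type* of $v\in P$ is the set of blocks meeting $T_v$. There are at most $2^B$ types, which is a constant. Let $P_\tau$ be the set of vertices of type $\tau$.

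For a type $\tau$ that occurs, its blocks contain at most $\delta m+d$ vertices in total. So, as $Y$ varies, the set of vertices of $P_\tau$ hit by $Y$ takes at most $2^{\delta m+d}$ values, and we can list them.

Apply Lemma 7 to these sets, with the distribution on $P_\tau$ proportional to $w$ and with $s=\lceil4(\delta m+d+1)/\eta^2\rceil$. Let $n_\tau(Y)$ be the number of the $s$ samples hit by $Y$. Since $w(P)\le\Phi$, for every $Y\subseteq W$ the quantity
$$\widetilde f(Y)=\sum_\tau w(P_\tau)\,n_\tau(Y)/s$$
is within $\eta\Phi$ of the weight of the vertices of $P$ hit by $Y$.

*Step 4: solve the compressed instance.* Enumerate all possible count vectors $(n_\tau)_\tau$. There are at most $(s+1)^{2^B}$ of them, which is polynomial in $m$. For each vector, ask whether some independent $Y\subseteq W$ has exactly these counts.

This question has a circuit of size $O_{\delta,\varepsilon}(m)$. There are at most $Dm$ edges to check. There are at most $2^Bs$ samples, each an OR of at most $d$ inputs. Adding $s$ bits takes $O(s)$ gates.

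By Theorem S, we can therefore find an independent $Y$ maximizing $\widetilde f$ in time $2^{o(m)}$, apart from polynomial-time arithmetic on the weights. Record the independent set $S\cup Y$.

At a leaf consistent with $I_0$, Step 2 loses at most $\eta\Phi$, and maximizing $\widetilde f$ in place of the true objective loses at most $2\eta\Phi$. So the recorded set has value at least $(1-\varepsilon)\mu$.

The total time is $h(\delta,\varepsilon)2^{O(\delta m)}L^{O(1)}$, with absolute constants in both exponents. Rescaling $\delta$ completes the proof. ∎

### Proof of Theorem 2(a)

Assume $\varepsilon<1$. In polynomial time, find a vertex cover $U$ of weight $t\le2vc_w$ [18]. Since all weights are at least $1$, we have $|U|\le t$. We run two procedures and return the better result.

*First procedure.* Apply Lemma 8 with $A=U$ and accuracy $\varepsilon/2$. Since $N(Z)\subseteq U$, we have $a\le t$, and hence $f(X)\ge\mathrm{opt}-t$. If $\mathrm{opt}\ge2t/\varepsilon$, the result has value at least $(1-\varepsilon/2)^2\,\mathrm{opt}\ge(1-\varepsilon)\,\mathrm{opt}$.

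*Second procedure.* Apply Lemma 6 to $G[U]$. For each listed set $C$ with $|N(C)|\le2(D+1)t/\varepsilon$, do the following. Put $R_0=R\setminus N(C)$. For every $u\in N(R_0)$, select one neighbour of $u$ in $R_0$. The selected vertices form a set $R_1\subseteq R_0$ with $|R_1|\le t$ and $N(R_1)=N(R_0)$. Apply Lemma 8, with accuracy $\varepsilon$, to
$$A=C\cup(N(C)\cap R)\cup R_1.$$

We have $|A|\le Kt$, where $K=2+2(D+1)/\varepsilon$. Running Lemma 8 with $\delta/K$ in place of $\delta$ bounds the total time by $h(\delta,\varepsilon)2^{2\delta t}L^{O(1)}$.

Now suppose $\mathrm{opt}<2t/\varepsilon$, and take a listed set $C\supseteq X$. By (6),
$$|N(C)|\le f(C)\le(D+1)\,\mathrm{opt},$$
so $C$ is processed. Consider
$$I'=X\cup(Z\cap N(C))\cup R_1\subseteq A.$$
This set is independent, because $R_1$ has no neighbour in $C$ or in $R$. Also $N(I')\supseteq N(I^*)$, because $N(Z\cap R_0)\subseteq N(R_1)$. So $A$ contains an optimal independent set, and Lemma 8 returns a $(1-\varepsilon)$-approximation.

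Finally, weights in $[1,M]$ give $vc_w\le M\cdot vc$. ∎

### Proof of Theorem 2(b)

First find a minimum vertex cover $U$ in time subexponential in $vc$. This is a standard consequence of Theorem S. The Nemhauser–Trotter theorem [19] reduces the task to a graph with at most $2vc$ vertices. After Lemma 6, the existence of an independent set of a given size is expressed by circuits of linear size.

Put $p=2-1/\alpha\ge0$. By continuity, choose $p'\in(p,1)$ with $1+\lambda(p')<c$, and put $q=(1-p')/(1-p)<1$. We compute two solutions.

1. By Lemma 4, there is a $p'$-retaining product family on $U$ of size $O(c^{vc})$. Evaluate $f(\widehat Y)$ for each of its independent members $Y$. By (2), the best value is at least $a+p'b$.
2. Lemma 8 with $A=U$ gives a value of at least $qb$, in subexponential time.

Since $1-\alpha=\alpha(1-p)$, the better solution has value at least
$$\alpha(a+p'b)+(1-\alpha)qb=\alpha(a+b).$$

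The construction is effective in $c$, and the exponent of $L$ does not depend on $c$. As $\beta(1/2)=1$, the algorithm is subexponential for $\alpha=1/2$. ∎

## 6. Proof of Theorem 3

A 2-CSP instance has $B$ variables, an alphabet $\Sigma$, and a set $E$ of binary constraints, at most one for each pair of variables.

> **PIH** [20]. There is $\gamma>0$ such that no algorithm running in time $h(B)L^{O(1)}$, with $h$ computable, distinguishes satisfiable instances from those in which every assignment violates at least a $\gamma$-fraction of the constraints.

PIH was derived from the Exponential Time Hypothesis in [21]. Theorem S removes that evidence for it, but to our knowledge does not refute it.

Call instances of the second kind *no-instances*. We may assume that $|\Sigma|\ge2$ and that every constraint allows some pair of values.

Fix $\alpha>1/2$ and choose $0<\eta<1$ with $1+3\eta<2\alpha$. Choose an integer $m$ with $(1-\gamma)^m\le\eta/2$. Put $\theta=(\eta/(4m))^2$, and choose an integer $t$ with $(1-\theta)^t\le\eta$. All of these are constants.

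### A test that tolerates missing labels

A *block* is a tuple $\tau\in E^m$. A *label* for $\tau$ chooses an allowed pair of values for each of its $m$ constraints, with no consistency required. A block has at most $|\Sigma|^{2m}$ labels.

An *occurrence* is a triple $(\tau,i,j)\in E^m\times[m]\times\{1,2\}$. It names the $j$-th variable of the constraint $\tau_i$, and a label for $\tau$ gives it a value.

A random *test* consists of a uniform occurrence, followed by a uniform occurrence naming the same variable. A partial labelling of the blocks *fails* the test if both occurrences receive values and these values differ.

**Lemma 9.** *In a no-instance, any labelling of at least an $\eta$-fraction of the blocks fails a random test with probability at least $\theta$.*

*Proof.* For a variable $v$ and a value $\sigma\in\Sigma$, let $\rho_v(\sigma)$ be the probability that a uniform occurrence naming $v$ receives the value $\sigma$. Let $\varphi(v)$ maximize $\rho_v$, and put $e_v=\sum_{\sigma\ne\varphi(v)}\rho_v(\sigma)$. Given that the test names $v$, it fails with probability
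$$\sum_\sigma\rho_v(\sigma)\sum_{\sigma'\ne\sigma}\rho_v(\sigma')\ge e_v\sum_\sigma\rho_v(\sigma)\ge e_v^2.$$

The assignment $\varphi$ violates at least a $\gamma$-fraction of the constraints. So a fraction of at least $\eta-(1-\gamma)^m\ge\eta/2$ of the blocks are labelled and contain a violated constraint. In each such block, at least one of the $2m$ occurrences receives a value that disagrees with $\varphi$.

Hence $\mathbb E[e_v]\ge\eta/(4m)$, where $v$ is the variable named by a uniform occurrence. Therefore $\mathbb E[e_v^2]\ge\theta$. ∎

A *check* $\chi$ is a sequence of $t$ tests. It involves at most $2t$ blocks. Let $\pi(\chi)$ be its probability when the tests are drawn independently.

### The graph

Put $Q=\lceil2^{2/\eta}\rceil$ and $\ell=\lceil2m\log_2|\Sigma|\rceil$. Encode the labels of each block by words in $[Q]^\ell$, so that distinct words agree in fewer than $\eta\ell$ positions.

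Such words can be chosen greedily in time $|\Sigma|^{O(1)}$. Each choice excludes at most $2^\ell Q^{(1-\eta)\ell}\le2^{-\ell}Q^\ell$ words, so at least $2^\ell\ge|\Sigma|^{2m}$ words are obtained.

The graph has four kinds of vertices.

- A *selector* $x(\tau,j,s)$ of weight $0$, for every block $\tau$, position $j\in[\ell]$ and symbol $s\in[Q]$.
- A *position vertex* $y(\tau,j)$ of weight $1/(|E|^m\ell)$, adjacent to $x(\tau,j,s)$ for all $s$.
- A *check vertex* $u_\chi$ of weight $\pi(\chi)$, for every check $\chi$.
- A *witness* $z(\chi,\Lambda)$ of weight $0$, for every check $\chi$ and every labelling $\Lambda$ of its blocks that fails none of its tests. It is adjacent to $u_\chi$. It is also adjacent to each $x(\tau,j,s)$ such that $\tau$ is involved in $\chi$ and $s$ differs from the $j$-th symbol of the word of $\Lambda(\tau)$.

The position vertices have total weight $1$, and so do the check vertices. The graph is bipartite, with the selectors and check vertices on one side. It has size $(B|\Sigma|)^{O(1)}$, and that side shows that
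$$vc\le h_0(B)\log_2|\Sigma|$$
for a fixed polynomial $h_0$.

### Satisfiable instances

A satisfying assignment labels all blocks and fails no test. Take the selectors that spell the corresponding words, and the corresponding witness for every check. This set is independent, and its neighbourhood contains all position and check vertices. So $\mathrm{opt}=2$.

### No-instances

Let $I$ be an independent set. Call a block $\tau$ *active* if $I$ contains a selector $x(\tau,j,\cdot)$ for at least $\eta\ell$ positions $j$.

If fewer than an $\eta$-fraction of the blocks are active, the position vertices in $N(I)$ weigh at most $2\eta$. Then $f(I)\le1+2\eta$.

Otherwise, call a label of $\tau$ *compatible* if its word has symbol $s$ in position $j$ whenever $x(\tau,j,s)\in I$. By the choice of the words, an active block has at most one compatible label. Give each active block that label, or an arbitrary label if it has none. Leave the other blocks unlabelled.

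If $u_\chi\in N(I)$, then $I$ contains a witness $z(\chi,\Lambda)$. By independence, all labels of $\Lambda$ are compatible. So $\Lambda$ agrees with our partial labelling on the active blocks of $\chi$, and the partial labelling fails no test of $\chi$. By Lemma 9, such checks have total weight at most $(1-\theta)^t\le\eta$. Thus $f(I)\le1+\eta$.

It follows that $\mathrm{opt}\le1+2\eta$ in every no-instance.

### Conclusion

Add $\eta/|V|$ to every weight. The optimum is now at least $2$ for satisfiable instances, and at most $1+3\eta<2\alpha$ for no-instances. Rescale so that all weights are at least $1$. An $\alpha$-approximation distinguishes the two cases.

Suppose a subexponential $\alpha$-approximation algorithm exists, and run it with $\delta=1/h_0(B)$. Then $2^{\delta\cdot vc}\le|\Sigma|$. The total time is a computable function of $B$ times a fixed polynomial in the input length, which contradicts PIH. ∎

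Theorem 3 determines which ratios are achievable in subexponential time. We do not claim that the base $\beta(\alpha)$ is optimal for $\alpha>1/2$.

## References

1. M. Zehavi. Maximization problems parameterized using their minimization versions: the case of Vertex Cover. arXiv:1503.06438. Later versions: Maximum minimal vertex cover parameterized by vertex cover, MFCS 2015 and *SIAM J. Discrete Math.*, 2017.
2. N. Boria, F. Della Croce, V. Th. Paschos. On the max min vertex cover problem. *Discrete Appl. Math.*, 2015.
3. É. Bonnet, M. Lampis, V. Th. Paschos. Time-approximation trade-offs for inapproximable problems. *J. Comput. Syst. Sci.*, 2018. arXiv:1502.05828.
4. J. Araújo, M. Bougeret, V. Campos, I. Sau. Introducing lop-kernels: a framework for kernelization lower bounds. arXiv:2102.02484.
5. OpenAI. Preprint giving a deterministic subexponential algorithm for $k$-SAT, October 2026. Cited through [7, 11].
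6. Anthropic. Independent preprint giving such an algorithm, October 2026. Cited through [7, 11].
7. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
8. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
9. *After ETH: Foundations of subexponential parameterized algorithms.* arXiv:2612.03668.
10. L. Cai, D. Juedes. On the existence of subexponential parameterized algorithms. *J. Comput. Syst. Sci.*, 2003.
11. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
12. D. G. Harris, N. S. Narayanaswamy. A faster algorithm for Vertex Cover parameterized by solution size. STACS 2024. arXiv:2205.08022.
13. B. C. Esmer, A. Kulik, D. Marx, D. Neuen, R. Sharma. Faster exponential-time approximation algorithms using approximate monotone local search, arXiv:2206.13481; and Approximate monotone local search for weighted problems, arXiv:2308.15306.
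14. A. Kulik, H. Shachnai. Analysis of two-variable recurrence relations with application to parameterized approximations. FOCS 2020.
15. A. Dvoretzky, Th. Motzkin. A problem of arrangements. *Duke Math. J.*, 1947.
16. D. S. Johnson, M. Szegedy. What are the least tractable instances of max independent set? SODA 1999.
17. P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. *J. Comput. Syst. Sci.*, 1988.
18. R. Bar-Yehuda, S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *J. Algorithms*, 1981.
19. G. L. Nemhauser, L. E. Trotter. Vertex packings: structural properties and algorithms. *Math. Programming*, 1975.
20. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
21. V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under Exponential Time Hypothesis. STOC 2024.
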